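\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Sharp small deviations and second-order chaos]
{Sharp small deviations for time-changed Brownian motions and
second-order chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find exact multi-time small deviation asymptotics for Brownian motion on
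an independent clock, under a necessary and sufficient condition on the
clock. This gives exact asymptotics for $\int\omega(W,dW)$ for every real
antisymmetric Hilbert--Schmidt form $\omega$. We then prove logarithmic
asymptotics for vector-valued trace class forms which need not be
antisymmetric. Under a bracket condition, the small ball constant exists if
$\omega$ has trace zero or finite rank, and it can fail to exist otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with small deviations of time-changed Brownian
motions and of the second-order chaos processes
\begin{equation}\label{e.Z}
Z(t)=\int_0^t\omega(W_s,dW_s),
\end{equation}
where $W$ is a possibly infinite-dimensional Brownian motion and $\omega$ is
bilinear. (Section \ref{s.anti} recalls the definition; see \cite{LS} for
background on small deviations.) Dobbs and Melcher \cite{DM} found the
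logarithmic asymptotics, jointly at several times, when $\omega$ is a real,
antisymmetric, continuous form on an abstract Wiener space whose coefficients
decay polynomially. We replace these asymptotics by exact ones and remove the
decay and continuity hypotheses. We then treat forms which are vector-valued
or not antisymmetric. For these, $Z$ is in general no longer a Brownian
motion on an independent clock, and a different method is needed.

\subsection{Statement of main results}

Fix $0=t_0<t_1<\dots<t_m$, $0<b_1<\dots<b_m$, and $a_i\in[0,b_i)$. Given a
process $Z$ in $\R^N$ and a norm $\|\cdot\|$ on $\R^N$ (the absolute value if
$N=1$), put
\[
M(t):=\sup_{0\le s\le t}\|Z(s)\|,\qquad
E_\eps(a,b):=\bigcap_{i=1}^m\{a_i\eps\le M(t_i)\le b_i\eps\}.
\]
We write $\Delta_it=t_i-t_{i-1}$, $r_i=b_i/b_{i+1}$ for $i<m$, $r_m=0$, and
\[
d_i:=\frac{\pi^2}{8b_i^2},\qquad
\chi(b):=\prod_{i=1}^m\frac4\pi\,\frac{\cos(\pi r_i/2)}{1-r_i^2}.
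\]

We begin with time changes. Let $C$ be a continuous non-decreasing process
with $C(0)=0$, let $\Delta_iC=C(t_i)-C(t_{i-1})$, and for
$x\in(0,\infty)^m$ let
\[
\cL(x):=\E\exp\Big(-\sum_{i=1}^mx_i\Delta_iC\Big).
\]
Denote by $\mathbf 1_i$ the $i$th unit vector of $\R^m$.

\begin{assumption}\label{a.clock}
For each $i$ there is $\delta>0$ such that
$\cL(\lambda(d+\delta\mathbf 1_i))/\cL(\lambda d)\to0$ as
$\lambda\to\infty$.
\end{assumption}

\begin{theorem}\label{t.clock}
Let $Z(t)=B(C(t))$, where $B$ is a standard real Brownian motion independent
of $C$. For every such $C$ and every $\eps>0$,
\begin{equation}\label{e.two}
\cL(d/\eps^2)\le\P(E_\eps(0,b))\le(4/\pi)^m\cL(d/\eps^2).
\end{equation}
Moreover, the relation
\begin{equation}\label{e.exact}
\P(E_\eps(a,b))\sim\chi(b)\,\cL(d/\eps^2),\qquad\eps\downarrow0,
\end{equation}
holds for every choice of the $a_i\in[0,b_i)$ if and only if Assumption
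\ref{a.clock} holds.
\end{theorem}

Theorem 1.3 of \cite{DM} gives the leading term of the logarithm of this
probability. Its hypothesis, in Laplace transform form, is that
\[
\log\cL(\lambda x)\sim-\lambda^{\alpha/(1+\alpha)}
(\log\lambda)^{-\beta/(1+\alpha)}\sum_{i=1}^mK_ix_i^{\alpha/(1+\alpha)}
\]
for all decreasing $x$, with $\alpha,K_i>0$. This implies Assumption
\ref{a.clock}, so that theorem follows from \eqref{e.exact} by taking
logarithms.

Now let $W$ be a cylindrical Brownian motion on a real separable Hilbert
space $\cH$, and let $\omega:\cH\times\cH\to\R^N$ be bounded and bilinear.
Write $\omega(h,h')=(\langle Q_lh,h'\rangle)_{l\le N}$ and
$Q=(Q_1,\dots,Q_N):\cH\to\cH^N$. The integral \eqref{e.Z} is defined whenever
$Q$ is Hilbert--Schmidt. Let $\|Q\|_1$ be the trace norm, and when it is
finite let $\tr\omega=(\tr Q_l)_{l\le N}$. The trace norm is finite for every
continuous form on an abstract Wiener space (Lemma \ref{l.trace}). Finally,
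let $\Phi(x)$ be the upper left entry of $\Phi_1(x)\cdots\Phi_m(x)$, where
\[
\Phi_i(x):=\begin{pmatrix}
\cosh(x\Delta_it/b_i)&b_i\sinh(x\Delta_it/b_i)\\
b_i^{-1}\sinh(x\Delta_it/b_i)&\cosh(x\Delta_it/b_i)\end{pmatrix}.
\]

\begin{theorem}\label{t.anti}
Let $Z$ be as in \eqref{e.Z} with $N=1$ and $Q\ne0$ antisymmetric and
Hilbert--Schmidt. Let $\pm\mathrm iq_j$, $q_j>0$, be the non-zero eigenvalues
of $Q$. Then
\begin{equation}\label{e.anti}
\P(E_\eps(a,b))\sim\chi(b)\prod_j\Phi\Big(\frac{\pi q_j}{2\eps}\Big)^{-1},
\qquad\eps\downarrow0.
\end{equation}
In particular, whether or not $\|Q\|_1$ is finite,
\begin{equation}\label{e.antilog}
\lim_{\eps\downarrow0}\eps\log\P(E_\eps(a,b))
=-\frac\pi4\|Q\|_1\sum_{i=1}^m\frac{\Delta_it}{b_i}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.4 of \cite{DM} is \eqref{e.antilog} under the hypothesis
$|Qe_k|=O(k^{-r})$, $r>1$, for an orthonormal basis $\{e_k\}$. It is stated
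with $\sum_k|Qe_k|$ in place of $\|Q\|_1$. That sum depends on the basis: for
the cross product with a unit vector of $\R^3$ it takes both the values $2$
and $\sqrt6$. The statement should be read with a basis of eigenvectors of
$Q^*Q$, for which the sum is $\|Q\|_1$.
\end{remark}

It is natural to ask whether a formula like \eqref{e.antilog} holds for every
continuous bilinear map. Our principal results address this question.

\begin{assumption}\label{a.H}
We have $\|Q\|_1<\infty$, and the vectors $\omega(h,h')-\omega(h',h)$,
$h,h'\in\cH$, span $\R^N$.
\end{assumption}

For $N=1$, the spanning condition says only that $\omega$ is not symmetric.

\begin{theorem}\label{t.main}
Let $Z$ be as in \eqref{e.Z}, suppose that Assumption \ref{a.H} holds, and
let $\|\cdot\|$ be any norm on $\R^N$. Then
$-\log\P(M(1)\le\eps)\asymp1/\eps$ as $\eps\downarrow0$. Moreover:
\begin{itemize}
\item[(i)] If $\tr\omega=0$, then
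\begin{equation}\label{e.main}
\lim_{\eps\downarrow0}\eps\log\P(E_\eps(a,b))
=-\Lambda\sum_{i=1}^m\frac{\Delta_it}{b_i},
\end{equation}
where $\Lambda\in(0,\infty)$ is the limit of the spectral quantities
$\Lambda_n$ in \eqref{e.Ln}. For the Stratonovich integral
$Z(t)+\frac t2\tr\omega$, the same formula holds whatever the trace.
\item[(ii)] If $Q$ has finite rank, then \eqref{e.main} holds with a constant
$\Lambda'\in[\Lambda,\infty)$ in place of $\Lambda$.
\end{itemize}
\end{theorem}

Part (i) covers every non-zero continuous antisymmetric $\omega$, after
replacing $\R^N$ by the span of its range. It thus applies to the area
component of Brownian motion on all the non-abelian Heisenberg-like groups
of \cite{DG}. Neither the trace condition nor the spanning condition can be
dropped.

\begin{theorem}\label{t.counter}
There are real continuous bilinear forms on abstract Wiener spaces such that,
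respectively,
\begin{itemize}
\item[(i)] Assumption \ref{a.H} holds and $\eps\log\P(M(1)\le\eps)$ has no
limit as $\eps\downarrow0$;
\item[(ii)] $\omega$ is symmetric, $\tr\omega=0$, and
$\eps\log\P(M(1)\le\eps)\to-\infty$.
\end{itemize}
\end{theorem}

A Chung-type law of the iterated logarithm is deduced in Theorem \ref{t.LIL}.

\subsection{Discussion}

Small deviations for the L\'evy area go back to Shi \cite{Shi}. R\'emillard
\cite{Rem} treated skew-symmetric matrices, Kuelbs and Li \cite{KL} proved
\eqref{e.antilog} in finite dimensions, and \cite{DM} extended their method
to general clocks and to infinite dimensions. One-time logarithmic estimates
for general iterated processes are in \cite{AL}. For $m=1$, exact asymptotics
may be obtained by conditioning in Chung's series, as Nane \cite{Nane} and
Kobayashi \cite{Kob} did for inverse subordinators. The proof of Theorem
\ref{t.clock} is a multi-time version of that argument.

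Carfagnini and Gordina \cite{CG1} identified the small ball constant of
Brownian motion on a finite-dimensional Carnot group with the first Dirichlet
eigenvalue of a bounded domain. In \cite{CG2} they used an independent clock
for the vector-valued area in the special case of H-type groups. In Theorem
\ref{t.main} the domain is an unbounded cylinder and the dimension may be
infinite, so there is neither a reference measure nor an eigenfunction
expansion. After scaling to a long time $T$, we prove the upper bound by
keeping $o(T)$ coordinates and discretizing the effect of the others. For the
lower bound we prescribe the one-time laws of a controlled process and
estimate the cost of the control uniformly in the dimension. The unwanted
drift of $Z$ is cancelled by means of a commutator. The link between control
cost and probability (Lemma \ref{l.control}) is the classical logarithmic
transformation, as in Donsker and Varadhan \cite{DV} and Fleming \cite{Fl}.

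We do not have a closed formula for $\Lambda$ in general (see Remark
\ref{r.const}), and we do not classify the rates for symmetric forms.

Section \ref{s.clock} proves Theorem \ref{t.clock}, and Section \ref{s.anti}
deduces Theorem \ref{t.anti}. Theorems \ref{t.main} and \ref{t.counter} are
proved in Section \ref{s.gen}.

\section{Exact small deviation estimates}\label{s.clock}

We first consider a deterministic clock. For $s\in[0,\infty)^m$ let
\[
G(s):=e^{d\cdot s}\,\P\Big(\sup_{0\le t\le s_1+\dots+s_i}|B(t)|\le b_i
\text{ for all }i\Big).
\]

\begin{lemma}\label{l.G}
We have $1\le G\le(4/\pi)^m$, and $G(s)\to\chi(b)$ as $\min_is_i\to\infty$.
\end{lemma}

\begin{proof}
Let $\phi_i(x)=\cos(\pi x/2b_i)1_{\{|x|<b_i\}}$, $\phi_{m+1}=1$, and
\[
S^i_tf(x)=e^{d_it}\,\E_x\Big[f(B(t));\ \sup_{[0,t]}|B|<b_i\Big].
\]
By the Markov property, $G(s)=S^1_{s_1}\cdots S^m_{s_m}1(0)$. Since
$S^i_t\phi_i=\phi_i$ and $\phi_i\le\phi_{i+1}$, we get $G\ge\phi_1(0)=1$.
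Anderson's inequality and the classical bound
$\P(\sup_{[0,1]}|B|\le x)\le\frac4\pi e^{-\pi^2/8x^2}$ of \cite{Chung} show
that $S^i_t$ has norm at most $4/\pi$ on bounded functions. This gives the
upper bound.

By the eigenfunction expansion on $(-b_i,b_i)$, as $t\to\infty$ the operator
$S^i_t$ converges in the same norm to
$f\mapsto b_i^{-1}\phi_i\int f\phi_i$. It remains to note that
\[
\frac1{b_i}\int\phi_i\phi_{i+1}
=\int_{-1}^1\cos\frac{\pi x}2\cos\frac{\pi r_ix}2\,dx
=\frac4\pi\,\frac{\cos(\pi r_i/2)}{1-r_i^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.clock}]
Put $s_i=\Delta_iC/\eps^2$, and let $\tilde\P_\eps$ have density
$e^{-d\cdot s}/\cL(d/\eps^2)$ with respect to $\P$. Conditioning on the
continuous process $C$ gives
\[
\P(E_\eps(0,b))=\cL(d/\eps^2)\,\tilde\E_\eps G(s),
\]
and \eqref{e.two} follows. With $\lambda=\eps^{-2}$, the ratio in Assumption
\ref{a.clock} is $\tilde\E_\eps e^{-\delta s_i}$. The assumption therefore
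says that each $s_i\to\infty$ in $\tilde\P_\eps$-probability. In particular
it does not depend on $\delta$, and by Lemma \ref{l.G} it implies
\eqref{e.exact} for $a=0$.

Now let $b_{i-1}<a_i<b_i$ for all $i$, where $b_0=0$, and let $b^{(i)}$ be
$b$ with $b_i$ replaced by $a_i$. Up to a null set,
\[
E_\eps(0,b)\setminus E_\eps(a,b)=\bigcup_{i=1}^mE_\eps(0,b^{(i)}).
\]
By \eqref{e.two},
$\P(E_\eps(0,b^{(i)}))\asymp\cL((d+\delta_i\mathbf 1_i)/\eps^2)$, where
$\delta_i=\pi^2/(8a_i^2)-d_i>0$. Hence
$\P(E_\eps(0,b))-\P(E_\eps(a,b))=o(\cL(d/\eps^2))$ if and only if Assumption
\ref{a.clock} holds. This proves necessity, and sufficiency for such $a$.
Smaller values of the $a_i$ follow by monotonicity.
\end{proof}

\section{Applications to antisymmetric second-order chaos}\label{s.anti}

Let $Q$ be Hilbert--Schmidt, let $\{e_i\}$ be an orthonormal basis of $\cH$,
and let $W^i$ be the corresponding coordinates of $W$. Then
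\[
Z(t):=\sum_{i,j}\omega(e_i,e_j)\int_0^tW^i_s\,dW^j_s.
\]
The terms are orthogonal, so by Doob's inequality the series converges in
$L^2$, uniformly on bounded intervals. The sum does not depend on the basis
and agrees with the integral of \cite{DM,DG}. Brownian scaling gives
\begin{equation}\label{e.scale}
\{Z(Tt)\}_{t\ge0}\overset d=\{TZ(t)\}_{t\ge0},\qquad T>0.
\end{equation}
The next fact is classical (Goodman's theorem; see \cite[Chapter I]{Kuo}).

\begin{lemma}\label{l.trace}
If $\cH$ is the Cameron--Martin space of an abstract Wiener space $\cW$ and
$\omega$ is continuous on $\cW\times\cW$, then $\|Q\|_1<\infty$.
\end{lemma}

\begin{proof}
We may take $N=1$. Let $\{h_j\}$ and $\{h_j'\}$ be finite orthonormal
families, and let $\eta_j$ be independent standard normal variables. Each of
$\sum\eta_jh_j$ and $\sum\eta_jh_j'$ has the law of a conditional expectation
of $W_1$. Hence
\[
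\sum_j\omega(h_j,h_j')=\E\,\omega\Big(\sum_j\eta_jh_j,\sum_j\eta_jh_j'\Big)
\le\|\omega\|_{\cW\times\cW}\,\E\|W_1\|_{\cW}^2 .
\]
The supremum of the left side is $\|Q\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.anti}]
In a basis which makes $Q$ block diagonal, $Z=\sum_jq_jL_j$, where
$L_j=\int X^j_1dX^j_2-X^j_2dX^j_1$ and the $X^j$ are independent planar
Brownian motions. Given the process $|X^j|$, the process $L_j$ is centered
Gaussian with independent increments and variance $\int_0^t|X^j_s|^2ds$
\cite[Chapter VI, Example 6.1]{IW}. So, as in \cite{KL,DM}, $Z$ has the law
of a Brownian motion on the independent clock
$C(t)=\sum_jq_j^2\int_0^t|X^j_s|^2ds$.

We compute $\cL$ by the Cameron--Martin formula. Let $x>0$, let
$\theta(t)=x/b_i$ on $(t_{i-1},t_i]$, and solve $u''=\theta^2u$ with
$u(t_m)=1$ and $u'(t_m)=0$. Then $u\ge1$ and $u'\le0$, so by It\^o's formula
\[
\frac1{u(t)}\exp\Big(\frac{u'(t)}{2u(t)}|X^j_t|^2
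-\frac12\int_0^t\theta(s)^2|X^j_s|^2ds\Big)
\]
is a bounded martingale. Thus
$\E\exp(-\frac12\int_0^{t_m}\theta^2|X^j|^2)=1/u(0)$. The matrix $\Phi_i(x)$
carries the value of $(u,-u'/x)$ at $t_i$ to its value at $t_{i-1}$, so
$u(0)=\Phi(x)$. Therefore
\begin{equation}\label{e.prod}
\cL(d/\eps^2)=\prod_j\Phi(\pi q_j/2\eps)^{-1}.
\end{equation}
Multiplying the leading terms of the matrices gives
\begin{equation}\label{e.Phi}
\Phi(x)\sim\prod_{i=1}^m\frac{1+r_i}2\,e^{x\Delta_it/b_i},
\qquad x\to\infty.
\end{equation}
A small increase of $d_i$ is a small decrease of $b_i$. It decreases every
factor in \eqref{e.prod}, and by \eqref{e.Phi} it multiplies the first factor
by a quantity tending to $0$. So Assumption \ref{a.clock} holds, and
\eqref{e.anti} follows from Theorem \ref{t.clock}.

Since $\Phi$ is smooth and even with $\Phi(0)=1$, \eqref{e.Phi} also gives
$0\le\log\Phi(x)\le c\min(x,x^2)$. Now \eqref{e.antilog} follows by dominated
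convergence if $\|Q\|_1=2\sum q_j$ is finite, and by Fatou's lemma otherwise.
\end{proof}

\begin{remark}
Formula \eqref{e.anti} also gives the rate outside the trace class. If
$q_j\sim j^{-p}$ with $1/2<p<1$, the last bound on $\Phi$ and dominated
convergence yield
\[
\lim_{\eps\downarrow0}\eps^{1/p}\log\P(E_\eps(a,b))
=-\int_0^\infty\log\Phi\Big(\frac\pi{2s^p}\Big)\,ds.
\]
\end{remark}

\section{Small deviations without an independent clock}\label{s.gen}

Assumption \ref{a.H} is in force through Subsection \ref{ss.proof}. The
letter $c$ denotes positive constants which may change from line to line.

\begin{notation}
Let $D$ be the open unit ball of $\|\cdot\|$, and let $|\cdot|$ denote
Euclidean and Hilbert norms. After adding directions on which $\omega$
vanishes, we may assume $\dim\cH=\infty$. Let $\{e_i\}$ be an orthonormal
basis of eigenvectors of $Q^*Q$, and put $g_i=|Qe_i|$ and
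$\omega_{ij}=\omega(e_i,e_j)$. Then $\sum g_i=\|Q\|_1$,
$|\omega_{ii}|\le g_i$, and
\[
|Qw|^2=\sum_j|\omega(w,e_j)|^2=\sum_ig_i^2w_i^2 .
\]
We list the non-zero $g_i$ in non-increasing order, alternating with vectors
of $\ker Q$ if necessary, so that $ig_i\to0$. Let $P_n$ be the projection onto
the span of $e_1,\dots,e_n$, which we identify with $\R^n$.
\end{notation}

\subsection{The small ball constant}

Let $Z^\circ(t)=Z(t)+\frac t2\tr\omega$ and
\[
Z^n(t):=\int_0^t\omega(P_nW_s,dW_s)+\frac t2\sum_{i\le n}\omega_{ii}.
\]
Then $Z^n\to Z^\circ$ in probability, uniformly on bounded intervals. The
process
\begin{equation}\label{e.diff}
\big(x+P_nW_t,\ z+\omega(x,W_t)+Z^n(t)\big)
\end{equation}
involves only a finite-dimensional projection of $W$. It is a diffusion on
$\R^n\times\R^N$ with generator
\[
L_n=\frac12\sum_{j\ge1}(V^n_j)^2,\qquad
V^n_j:=1_{\{j\le n\}}\partial_{x_j}+\omega(x,e_j)\cdot\nabla_z .
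\]
Put $\cE_n(f)=\frac12\sum_j\int(V_j^nf)^2\,dx\,dz$ and
\begin{equation}\label{e.Ln}
\Lambda_n:=\inf\{\cE_n(f):f\in C_c^\infty(\R^n\times D),\ \|f\|_2=1\}.
\end{equation}
For now let $\Lambda:=\liminf\Lambda_n$; we will see that the limit exists.

The semigroup of \eqref{e.diff} preserves the Schwartz space, on which $L_n$
is symmetric because the $V^n_j$ are divergence free. So the diffusion is
symmetric for Lebesgue measure, and $C_c^\infty$ is a core for its Dirichlet
form $\cE_n$. The form of the process killed on leaving an open set $O$ is
then the closure of $\cE_n$ on $C_c^\infty(O)$ \cite[Section 4.4]{FOT}. Using
translations in $z$ and the dilations $(x,z)\mapsto(\sqrt\beta x,\beta z)$,
we conclude that the killed semigroup satisfies
\begin{equation}\label{e.L2}
\|P^O_t\|_{L^2\to L^2}\le e^{-t\Lambda_n/\beta}
\qquad\text{for }O=\R^n\times(\zeta+\beta D).
\end{equation}

For $i,j\le n$ we have
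$[V^n_i,V^n_j]=(\omega_{ij}-\omega_{ji})\cdot\nabla_z$. By Assumption
\ref{a.H}, there are $k_0$ and a linear map $J$ from $\R^N$ to the
antisymmetric $k_0\times k_0$ matrices with
$\sum_{i,j}J(\mu)_{ij}\omega_{ij}=\mu$. Extend these matrices by zeros, and
let $\kappa=2\sup_{|\mu|=1}\|J(\mu)\|_{\rm op}$. For $n\ge k_0$ and any smooth
$\R^N$-valued function $Y$,
\begin{equation}\label{e.comm}
\dv_zY=\sum_{i,j}V^n_iV^n_j\big(J(Y)_{ij}\big).
\end{equation}

\begin{lemma}\label{l.Lambda}
We have $0<\Lambda<\infty$. If $N=1$, then $\Lambda\le\frac\pi4\|Q\|_1$.
\end{lemma}

\begin{proof}
Take $f=\varphi(z)\gamma(x)^{1/2}$, where $\varphi\in C_c^\infty(D)$,
$\|\varphi\|_2=1$, and $\gamma$ is a product of centered Gaussian densities
with variances $\Sigma_i$. This is admissible after a cutoff. Since
$\int\varphi\nabla\varphi=0$,
\[
\cE_n(f)\le\sum_{i\le n}\Big(\frac1{8\Sigma_i}
+\frac12g_i^2\Sigma_i\|\nabla\varphi\|_2^2\Big).
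\]
Optimizing gives $\Lambda_n\le\frac12\|\nabla\varphi\|_2\|Q\|_1$. If $N=1$,
the infimum of $\|\varphi'\|_2$ is $\pi/2$.

For positivity, choose $i,j\le k_0$ and $s>0$ with
$s^2\|\omega_{ij}-\omega_{ji}\|=2$, and let $n\ge k_0$. The time $s$ flows of
$V^n_i$ and $V^n_j$ preserve volume. Their commutator translates $z$ by
$\pm s^2(\omega_{ij}-\omega_{ji})$, and so moves any admissible $f$ off its
support. Hence
$\sqrt2\le2s(\|V^n_if\|_2+\|V^n_jf\|_2)\le4s\,\cE_n(f)^{1/2}$.
\end{proof}

In the next two subsections, $b:[0,1]\to(0,\infty)$ is a step function and
$\psi:[0,1]\to\R^N$ is continuous and piecewise $C^1$ with $\psi(0)=0$. We
estimate
\[
p(T):=\P\big(\|Z^\circ(t)-T\psi(t/T)\|\le b(t/T)
\text{ for all }t\le T\big),\qquad T\to\infty.
\]

\subsection{The upper bound}

\begin{prop}\label{p.upper}
There are integers $n(T)\to\infty$, taking every large value, such that for
all $\eta\in(0,1)$ and $K>0$, and all large $T$,
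\[
p(T)\le e^{-KT}+\exp\Big(\eta T-(1-\eta)\Lambda_{n(T)}T
\int_0^1\frac{dt}{b(t)}\Big).
\]
In particular, $\limsup T^{-1}\log p(T)\le-\Lambda\int_0^1dt/b(t)$.
\end{prop}

\begin{proof}
Let $\eta_n=1/n+\sup_{i>n}ig_i$, which decreases to $0$, and let $n=n(T)$ be
the least integer with $n/\sqrt{\eta_n}\ge T$. Then
\begin{equation}\label{e.n}
n=o(T),\qquad T\sup_{i>n}g_i\to0.
\end{equation}

\emph{Step 1: the remaining coordinates move slowly.} Let
$R=\int\omega((I-P_n)W,dW)$. The quadratic variations of its coordinates sum
to $\Gamma_t=\sum_{i>n}g_i^2\int_0^t(W^i_s)^2ds$. By \eqref{e.n},
$T^2\sum_{i>n}g_i^2=o(T)$, and so for fixed $\theta>0$ and large $T$,
\[
\E e^{\theta\Gamma_T}=\prod_{i>n}\cos(\sqrt{2\theta}\,g_iT)^{-1/2}=e^{o(T)}.
\]
Fix a small $\delta>0$. Let $\tau_0=0$, and let $\tau_{j+1}$ be the first
time after $\tau_j$ at which a coordinate of $R-R(\tau_j)$ has modulus
$\delta$. Summing the $2N$ exponential supermartingales of the coordinates of
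$\pm\sqrt{2\theta}R$ gives
\[
\E\big[e^{-\theta(\Gamma_{\tau_{j+1}}-\Gamma_{\tau_j})};
\tau_{j+1}<\infty\,\big|\,\mathcal F_{\tau_j}\big]
\le2Ne^{-\delta\sqrt{2\theta}}.
\]
With $l=\lceil\delta T\rceil$, the Cauchy--Schwarz inequality then gives
\[
\P(\tau_l\le T)^2\le\E e^{\theta\Gamma_T}\,
\big(2Ne^{-\delta\sqrt{2\theta}}\big)^l.
\]
Also $\P(|P_nW_T|>K'T)\le2^{n/2}e^{-K'^2T/4}$. Choosing $\theta$ and $K'$
large, we find that outside an event of probability at most $e^{-KT}$,
\begin{equation}\label{e.good}
\tau_l>T\quad\text{and}\quad|P_nW_T|\le K'T.
\end{equation}

\emph{Step 2: discretization.} On \eqref{e.good}, record for each
$j\ge1$ with $\tau_j\le T$ the integer $\lfloor\tau_j\rfloor$ and a point of
$\delta\mathbb Z^N$ nearest to $R(\tau_j)$. The number of possible records is
at most
\begin{equation}\label{e.count}
\sum_{j<l}\binom{\lfloor T\rfloor+j}j5^{Nj}\le e^{c\delta\log(1/\delta)T}.
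\end{equation}
Fix a record, and call $t$ good if $\lfloor t\rfloor$ does not appear in it.
The record determines $R(t)$ to within $c\delta$ at good times and at time
$T$. The difference $Z^\circ-Z^n-R$ is deterministic and continuous. Let $U$
be uniform on $\delta D$ and independent of $W$. There is thus a step
function $\zeta$, determined by the record, such that on the event defining
$p(T)$,
\begin{equation}\label{e.tube}
\|U+Z^n(t)-\zeta(t)\|<b(t/T)+c\delta
\quad\text{for good $t$ and for $t=T$.}
\end{equation}
Here $c$ depends only on $N$ and the norm.

\emph{Step 3: the spectral estimate.} The density of $(P_nW,U+Z^n)$ at time
$\delta T$ is at most $(2\pi\delta T)^{-n/2}/\mathrm{vol}(\delta D)$, which
therefore bounds its squared $L^2$ norm. At time $T$, \eqref{e.good} and
\eqref{e.tube} confine the process to a set of volume at most a constant
times $(2\pi eK'^2T^2/n)^{n/2}$. The product of these two quantities is
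$e^{o(T)}$, because $n=o(T)$.

Between these times, apply \eqref{e.L2} on each interval of good times where
$\zeta$ and $b(\cdot/T)$ are constant, and use $L^2$ contractivity elsewhere.
The contribution of the record to $p(T)$ is at most
\[
\exp\Big(o(T)-\Lambda_n\int_{\delta T}^T
\frac{1_{\{t\text{ good}\}}}{b(t/T)+c\delta}\,dt\Big).
\]
The omitted times have measure at most $2\delta T$. Sum over the records
using \eqref{e.count}, and take $\delta$ small.
\end{proof}

\subsection{The lower bound}

Put $\Psi(t)=T\psi(t/T)$ and $\mu=\Psi'$. In this subsection we write $V_j$
for $V^n_j$ and $(w,z)$ for a point of $\R^n\times\R^N$.

\begin{lemma}\label{l.control}
Let $\beta:[0,T]\to(0,\infty)$ be continuous, and let
\[
\Pi(w,z):=\P\big(\|z+\omega(w,W_t)+Z^n(t)-\Psi(t)\|\le\beta(t)
\text{ for all }t\le T\big).
\]
Let $\rho_t$ be probability densities supported in $\{\|z\|\le\beta(t)\}$,
continuous and piecewise smooth in $t$, which solve
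\begin{equation}\label{e.FP}
\partial_t\rho=L_n\rho+\mu\cdot\nabla_z\rho-\sum_jV_j(u_j\rho).
\end{equation}
Suppose that $\rho$ and the $\ell^2$-valued function $u\rho$ are Schwartz
functions, uniformly in $t$. Then
\[
-\int\rho_0\log\Pi\le\frac12\int_0^T\!\!\int|u|^2\rho_t\,dw\,dz\,dt .
\]
\end{lemma}

\begin{proof}
Let $U(t,z)\ge0$ be smooth, constant for large $z$, and zero exactly on
$\{\|z\|\le\beta(t)\}$. For the diffusion $(w_s,z_s)$ with generator
$L_n-\mu\cdot\nabla_z$, and for $\theta>0$, let
\[
h(t,w,z)=\E_{t,w,z}\exp\Big(-\theta\int_t^TU(s,z_s)\,ds\Big).
\]
This function is bounded away from $0$. It has bounded spatial derivatives,
since \eqref{e.diff} is affine in the starting point. By the Feynman--Kac
formula, $H=\log h$ satisfies
\[
\partial_tH+L_nH-\mu\cdot\nabla_zH=\theta U-\frac12\sum_j(V_jH)^2 .
\]
As $U\rho=0$, integration by parts gives
\[
\frac d{dt}\int\rho H=\int\rho\sum_j\Big(u_jV_jH-\frac12(V_jH)^2\Big)
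\le\frac12\int|u|^2\rho .
\]
Integrate in $t$ and use $H(T,\cdot)=0$. Finally let $\theta\to\infty$, so
that $h(0,\cdot)\downarrow\Pi$.
\end{proof}

\begin{prop}\label{p.lower}
We have
\[
\liminf_{T\to\infty}\frac1T\log p(T)\ge
-\Lambda\int_0^1\frac{1+\kappa^2|\psi'(t)|^2}{b(t)}\,dt .
\]
\end{prop}

\begin{proof}
\emph{Step 1: a profile.} Fix $\delta\in(0,1)$ and
$\varphi\in C_c^\infty(\delta D)$ with $\|\varphi\|_2=1$, and put
$c_\delta=\frac12\|\nabla\varphi\|_2^2$. Choose $k\ge k_0$ such that
\[
\Lambda_k\le\Lambda+\delta,\qquad(1+c_\delta)\sum_{i>k}g_i\le\delta,
\]
and then an admissible $f$ with $\cE_k(f)\le\Lambda+2\delta$. Let $F$ be the
convolution of $f^2$ and $\varphi^2$ in the variable $z$. It is a smooth
probability density with compact support in $\R^k\times(1+\delta)D$. The
convolution commutes with the $V^k_j$, so by the Cauchy--Schwarz inequality
\begin{equation}\label{e.F}
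\frac18\sum_j\int\frac{(V^k_jF)^2}F\le\Lambda+2\delta,\qquad
\frac18\int\frac{|\nabla_zF|^2}F\le c_\delta .
\end{equation}
Such quotients are set to $0$ where $F=0$; note that $\nabla F=0$ there.
From now on $n>k$ and $T$ is large. Constants may depend on everything chosen
so far, but not on $t$, $T$ or $n$.

\emph{Step 2: the densities.} Put $s=t+T^{-3}$ and
\[
r(t)=\min\Big\{s,\ \inf_{t'\in[0,T]}\big(b(t'/T)+|t-t'|\big)\Big\},\qquad
\Sigma_i(t)=\min\{s,1/g_i\}.
\]
Then $r$ is piecewise linear, $|\dot r|\le1$, $r\le b(t/T)$, and
$r\asymp\min(s,1)$. Outside a set of times of bounded measure, $r=b(t/T)$ and
$\dot r=0$.

Write $w=x+y$ with $x=P_kw$. Let $F_r$ be the image of the density $F$ under
$(x,z)\mapsto(\sqrt rx,rz)$. Let $\gamma_t(y)$ be the product of centered
Gaussian densities with variances $\Sigma_i$, $k<i\le n$. Set
$\rho_t=F_r\gamma_t$. Write $\E_t$ for integration against $\rho_t$, and
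$\E_y$ for integration against $\gamma_t$ with $(x,z)$ fixed. Then
\begin{equation}\label{e.Qy}
\E_y|Qy|^2=\sum_{k<i\le n}g_i^2\Sigma_i
\le\min\Big(\sum_{i>k}g_i,\ cs\Big)\le cr.
\end{equation}

\emph{Step 3: the control.} Since $\rho_t$ is a linear image of a fixed
density,
\[
\partial_t\rho=-\dv_w(v\rho)-\dv_z\Big(\frac{\dot r}rz\rho\Big),
\]
where $v=v^x+v^y$, with
\[
v^x=\frac{\dot r}{2r}x,\qquad
v^y_i=\frac{\dot\Sigma_i}{2\Sigma_i}y_i=\frac{y_i}{2s}1_{\{sg_i<1\}}
\quad(k<i\le n).
\]
Now $\sum_jV_j(v_j\rho)=\dv_w(v\rho)+\dv_z(\omega(w,v)\rho)$. So, with
$\nu=(\dot r/r)z-\omega(w,v)$, equation \eqref{e.FP} reads
\[
\sum_jV_j(u_j\rho)=\sum_jV_j\Big(\frac12V_j\rho+v_j\rho\Big)
+\dv_z\big((\mu+\nu)\rho\big).
\]
By \eqref{e.comm}, it is solved by
\[
u_i\rho=\frac12V_i\rho+v_i\rho+\sum_jV_j\big(J(\mu+\nu)_{ij}\rho\big).
\]
Let $A_j=V_jF_r/(2F_r)$. Since $k\ge k_0$, we obtain
$u=(I+2J(\mu))A+u'+u''$, where
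\begin{align*}
u'_i&=-\tfrac12g_iy_i1_{\{k<i\le n,\ sg_i>1\}},\\
u''_i&=v^x_i+2(J(\nu)A)_i+\sum_jJ(V_j\nu)_{ij}.
\end{align*}

\emph{Step 4: the cost.} We have
$V_jF_r=V^k_jF_r+\omega(y,e_j)\cdot\nabla_zF_r$, and the second term has mean
zero under $\E_y$. By \eqref{e.F}, \eqref{e.Qy} and scaling,
\begin{equation}\label{e.A}
\frac12\E_t|A|^2\le\frac{\Lambda+2\delta}r+\frac{c_\delta}{r^2}\E_y|Qy|^2
\le\min\Big(\frac{\Lambda+2\delta}r+\frac\delta{r^2},\ \frac cr\Big).
\end{equation}
Because $J(\mu)$ is antisymmetric,
$|(I+2J(\mu))A|^2\le(1+\kappa^2|\mu|^2)|A|^2$. The times with $r\ne b(t/T)$
contribute $O(\log T)$ to $\int dt/r$. Hence
\begin{equation}\label{e.cost}
\frac12\int_0^T\E_t|(I+2J(\mu))A|^2dt\le TI_\delta+O(\log T),
\end{equation}
where
\[
I_\delta=\int_0^1(1+\kappa^2|\psi'|^2)
\Big(\frac{\Lambda+2\delta}b+\frac\delta{b^2}\Big)dt .
\]
Next, $\E_t|u'|^2\le\frac14\sum_{i>k}g_i\le\delta/4$.

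It remains to show that $u''$ is negligible. Fix $(x,z)$ in the support of
$F_r$, so that $|x|\le c\sqrt r$ and $|z|\le cr$. Then
$|v^x|^2\le c\dot r^2/r$, and by \eqref{e.Qy},
\[
\E_y\Big|\frac{\dot r}rz-\omega(w,v^x)\Big|^2\le c\dot r^2 .
\]
The coordinates of $v^y$ are independent and centered, with variances at most
$1/(4s)$. Thus $\E_y|\omega(x,v^y)|^2\le cr/s$. The Gaussian quadratic form
$\omega(y,v^y)$ has mean $\frac12\sum_{k<i\le n}\omega_{ii}1_{\{sg_i<1\}}$
and variance at most $\E_y|Qy|^2/(2s)\le cr/s$. Define the bounded function
\[
\ell(t):=\dot r^2+\frac rs+\Big(\sum_{i:\,g_i<1/s}g_i\Big)^2 .
\]
We have shown that $\E_y|\nu|^2\le c\ell$. For $j\le k_0$,
\[
V_j\nu=\frac{\dot r}{2r}\omega(w,e_j)-\omega(e_j,v),
\qquad\text{so}\qquad\E_y|V_j\nu|^2\le c\ell/r .
\]
Both $\nu$ and $A$ are polynomials of degree at most two in $y$, so their
$L^4(\gamma_t)$ and $L^2(\gamma_t)$ norms are comparable, with constants
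independent of the dimension. Thus
$\E_y[|\nu|^2|A|^2]\le c\ell\,\E_y|A|^2$. With \eqref{e.A}, these bounds give
$\E_t|u''|^2\le c\ell/r$. The sum in $\ell$ tends to $0$ as $s\to\infty$,
because $\sum g_i<\infty$. Therefore $\int_0^T\E_t|u''|^2dt=o(T)$. By
\eqref{e.cost} and the triangle inequality, for large $T$ and all $n>k$,
\[
\frac12\int_0^T\E_t|u|^2dt\le TS_\delta,\qquad
S_\delta:=\big(\sqrt{I_\delta}+\sqrt\delta\big)^2 .
\]

\emph{Step 5: starting from the origin.} Apply Lemma \ref{l.control} with
$\beta=(1+\delta)r$. Since $\E_0|Qw|^2\le cT^{-3}$, the set
$\{|Qw|^2\le cT^{-3}/\delta,\ \|z\|\le2T^{-3}\}$ has $\rho_0$-measure at
least $1-\delta$. As $-\log\Pi\ge0$, this set contains a point with
$\Pi(w,z)\ge e^{-TS_\delta/(1-\delta)}$. For this point and large $T$,
\[
\P\Big(\sup_{t\le T}\|z+\omega(w,W_t)\|>\delta\min b\Big)\le ce^{-T^2/c}.
\]
Consequently
\[
\P\big(\|Z^n(t)-\Psi(t)\|\le(1+2\delta)b(t/T)\text{ for all }t\le T\big)
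\ge e^{-TS_\delta/(1-\delta)}-ce^{-T^2/c}.
\]
This set of paths is closed and the right side does not depend on $n$. Letting
$n\to\infty$, we get the same bound for $Z^\circ$. Apply it to
$b/(1+2\delta)$ in place of $b$, and let $T\to\infty$ and then
$\delta\downarrow0$.
\end{proof}

\subsection{Finite rank forms and the limit theorem}\label{ss.proof}

We use a standard inequality. Let $Y$ be a continuous real local martingale
with $Y(0)=0$, and let $0<\theta<\pi/2$. Until $Y$ leaves $[-1,1]$, the
process $\cos(\theta Y)e^{\theta^2\langle Y\rangle/2}$ is a positive local
martingale. Hence
\begin{equation}\label{e.cos}
\E\Big[e^{\theta^2\langle Y\rangle_T/2};\sup_{[0,T]}|Y|\le1\Big]
\le\frac1{\cos\theta},
\end{equation}
and taking $\theta=1$,
\begin{equation}\label{e.qv}
\P\Big(\sup_{[0,T]}|Y|\le1,\ \langle Y\rangle_T>x\Big)\le2e^{-x/2}.
\end{equation}
Propositions \ref{p.upper} and \ref{p.lower}, with $b=1$ and
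$\psi(t)=\frac t2\tr\omega$, show that
\begin{equation}\label{e.order}
\Lambda-o(1)\le-\frac1T\log\P(M(T)\le1)
\le\Lambda\Big(1+\frac{\kappa^2}4|\tr\omega|^2\Big)+o(1).
\end{equation}
Let $\Lambda'\in[\Lambda,\infty)$ be the lower limit of the middle term.

\begin{prop}\label{p.finite}
If $Q$ has finite rank and $b$ is a non-decreasing positive step function,
then
\[
\lim_{T\to\infty}\frac1T\log\P\big(\|Z(t)\|\le b(t/T)
\text{ for all }t\le T\big)=-\Lambda'\int_0^1\frac{dt}{b(t)}.
\]
\end{prop}

\begin{proof}
Order the basis so that $g_i>0$ exactly for $i\le k$. Then $(P_kW,Z)$ is a
diffusion with generator $L_k-\frac12\tr\omega\cdot\nabla_z$. The fields
$V^k_j$, $j\ge1$, and their brackets span $\R^k\times\R^N$ at every point.
Let $p_\beta(\xi,T)$ be the probability that the diffusion, started at $\xi$,
keeps $\|z\|\le\beta$ until time $T$. By \eqref{e.scale},
\begin{equation}\label{e.limsup}
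\limsup_{T\to\infty}T^{-1}\log p_\beta(0,T)=-\Lambda'/\beta .
\end{equation}
Fix $\beta,K>0$ and $\delta\in(0,1)$. For a suitable $R$ and all large $T$,
the following hold.
\begin{itemize}
\item[(a)] From any starting point, the probability that $\|z\|\le\beta$ and
$|x|>R$ throughout a given interval of length $\delta T$ is at most
$e^{-KT}$. This is \eqref{e.qv} applied to the coordinates of $z$, whose
quadratic variations grow at total rate $|Qx|^2\ge R^2/c$.
\item[(b)] Moving the starting point by at most $T^{-2}$ moves the path on
$[0,T]$ by at most $\delta$, except with probability $e^{-KT}$. This is clear
from \eqref{e.diff}.
\item[(c)] For any two points of a fixed compact subset of
$\{\|z\|\le\beta\}$, the probability of going in unit time from the first to
within $T^{-2}$ of the second, keeping $\|z\|<\beta+\delta$, is at least
$T^{-c}$. Indeed, the diffusion killed on leaving this connected open set has
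a continuous, strictly positive transition density, by H\"ormander's theorem
and Bony's strong maximum principle \cite{Bony}.
\end{itemize}

Stop the process when it first has $|x|\le R$. Then (a)--(c) give
\[
\sup_\xi p_\beta(\xi,T)\le2e^{-KT}+T^cp_{\beta+\delta}(0,(1-\delta)T).
\]
As $K$ and $\delta$ are arbitrary,
$\limsup T^{-1}\log\sup_\xi p_\beta(\xi,T)\le-\Lambda'/\beta$. The Markov
property at the jumps of $b$ now gives the upper bound.

Conversely, start within $T_0^{-2}$ of the origin, with $T_0$ large. Use (b),
then (a) on $[(1-\delta)T_0,T_0]$, and then (c) with $\beta+\delta$ in place
of $\beta$. With probability at least
\[
T_0^{-c}\big(p_\beta(0,T_0)-2e^{-KT_0}\big),
\]
the process keeps $\|z\|\le\beta+2\delta$ until a stopping time in
$[(1-\delta)T_0,T_0+1]$ at which it is again within $T_0^{-2}$ of the origin.
By \eqref{e.limsup}, we can fix $K$ and $T_0$ so that this probability is at
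least $e^{-(\Lambda'/\beta+\delta)T_0}$. Repeat this cycle throughout each
step of $b(\cdot/T)$, with $\beta+2\delta$ equal to the height of the step.
Overrunning into the next step is harmless because $b$ is non-decreasing, and
by (c) each change of cycle costs a constant factor. Let $T\to\infty$ and
then $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Put $T=1/\eps$ and use \eqref{e.scale}. The order of magnitude is then
\eqref{e.order}. Take $b=1$ and $\psi=0$ in Propositions \ref{p.upper} and
\ref{p.lower}. Since $n(T)$ takes every large value, we find
$\limsup\Lambda_n\le\Lambda$, and so $\Lambda_n\to\Lambda$.

By scaling we may assume $t_m=1$. Let $b(t)=b_i$ on $(t_{i-1},t_i]$ and
$b(0)=b_1$. Then $E_\eps(0,b)$ is the event that $\|Z(t)\|\le\eps b(t)$ for
all $t\le1$. For $a=0$, part (i) is therefore given by Propositions
\ref{p.upper} and \ref{p.lower} with $\psi=0$, and part (ii) by Proposition
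\ref{p.finite}. If $a_i>0$, then $E_\eps(0,b)\cap\{M(t_i)<a_i\eps\}$ is
contained in the event of the same kind with $b(t)$ replaced by
$\min(b(t),a_i)$ on $[0,t_i]$. This strictly increases $\int dt/b(t)$, so
these events are negligible.
\end{proof}

\begin{remark}\label{r.const}
If $N=1$ and $\tr\omega=0$, then
\[
\tfrac\pi8\|Q\|_1\le\Lambda\le\tfrac\pi4\|Q\|_1 .
\]
The upper bound is Lemma \ref{l.Lambda}. For the lower bound, \eqref{e.cos}
and the Cauchy--Schwarz inequality give
\[
\cos\theta\cdot\P(M(T)\le1)^2\le\E e^{-\theta^2\langle Z\rangle_T/2}
=\prod_i\cosh(\theta g_iT)^{-1/2},
\]
and we let $T\to\infty$ and $\theta\uparrow\pi/2$.

Without antisymmetry the upper bound can be strict. On $\R^2$ take
$\omega(h,h')=(1+a)h_1h_2'+(1-a)h_2h_1'$ with $0<a<1$, so that
$\|Q\|_1=2$. Test \eqref{e.Ln} with $f_0(x)\varphi(z-x_1x_2)$, where $f_0$ is
supported in the square $|x_1|+|x_2|<2$ and $\varphi$ is supported near $0$.
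This gives $\limsup_{a\downarrow0}\Lambda\le\pi^2/8<\pi/2$.
\end{remark}

\subsection{Counterexamples and an application}

Both forms below are diagonal outside finitely many coordinates, with
summable coefficients. They are therefore continuous on the corresponding
weighted $\ell^2$ spaces, which are abstract Wiener spaces over $\ell^2$.

\begin{proof}[Proof of Theorem \ref{t.counter}]
(i) Let $0<a\le1/2$ and $\sigma_j=2^{-j^2}$, $j\ge1$. On $\R^2\oplus\ell^2$
define
\[
\omega\big((x,y),(x',y')\big)=x\cdot x'+a(x_1x_2'-x_2x_1')
+\sum_j\sigma_jy_jy_j' .
\]
Assumption \ref{a.H} holds, and $\tau:=\tr\omega\in(2,3)$. With $W=(X,Y)$ and
$L=\int X_1dX_2-X_2dX_1$,
\[
Z(t)=\frac12|X_t|^2+aL(t)+\frac12\sum_j\sigma_j(Y^j_t)^2-\frac\tau2t .
\]
To keep $Z$ small, something must cancel the last term. We show that this is
expensive when $1/T$ is far from every $\sigma_j$, and much cheaper when
$1/T=\sigma_k$.

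First let $T=2^k/\sigma_k$, so that $1/\sigma_{k+1}=2^{k+1}T$. Put
$S=\sum_{j>k}\sigma_j\int_0^T(Y^j)^2dt$. Since
\[
\E\exp\Big(\frac S{2\sigma_{k+1}T^2}\Big)
=\prod_{j>k}\cos\big(\sqrt{\sigma_j/\sigma_{k+1}}\big)^{-1/2}\le c,
\]
we have $\P(S>T^2/4)\le c\exp(-2^{k-2}T)$. By \eqref{e.qv},
$\P(M(T)\le1,\langle Z\rangle_T>T/a)\le2e^{-T/(2a)}$. Suppose now that
$M(T)\le1$, $S\le T^2/4$, and $\langle Z\rangle_T\le T/a$. Then
\[
\int_0^T\Big(|X|^2+\sum_{j\le k}\sigma_j(Y^j)^2\Big)dt
\le\frac{\langle Z\rangle_T}{\sigma_k}\le\frac{2^{-k}T^2}a .
\]
Integrating the inequality $Z\ge-1$ gives $a\int_0^TL\,dt\ge T^2/4$ for large
$k$. So $\sup_{[0,T]}L\ge T/(4a)$, while
$\langle L\rangle_T\le\langle Z\rangle_T\le T/a$. By the exponential
martingale inequality this has probability at most $e^{-T/(32a)}$. Hence
\begin{equation}\label{e.c1}
\liminf_{T\to\infty}\frac1T\log\P(M(T)\le1)\le-\frac1{32a}.
\end{equation}

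Next let $T=1/\sigma_k$. On $[0,1]$ put
\[
\phi(t)=\sqrt\tau\min(t/a,\sqrt t),\qquad
\psi(t)=\tfrac12(\tau t-\phi(t)^2).
\]
Then $\int_0^1\phi'^2=\tau(1+\frac12\log\frac1a)$ and
$|\psi'|\le\frac\tau21_{[0,a^2]}$. Write $Z=Z_1+Z_2+Z_3$, where
\begin{align*}
Z_1(t)&=\tfrac12|X_t|^2+aL(t)-T\psi(t/T),\\
Z_2(t)&=\big((Y^k_t)^2-T^2\phi(t/T)^2\big)/(2T),\\
Z_3(t)&=\tfrac12\textstyle\sum_{j\ne k}\sigma_j(Y^j_t)^2 .
\end{align*}
These processes are independent. We bound from below the probability that
each stays in $[-1/3,1/3]$ until time $T$, for large $T$ and with $c$
independent of $a$.

For $Z_1$, apply Proposition \ref{p.lower} to the restriction of $\omega$ to
$\R^2$. Here $\kappa=1/a$, and $\Lambda\le c$ by Lemma \ref{l.Lambda}. Since
$\kappa^2\int\psi'^2\le\tau^2/4$, the probability is at least $e^{-cT}$.

For $Z_2$, it suffices that $|Y^k_t-T\phi(t/T)|\le1/10$ for $t\le T$. By the
Cameron--Martin inequality for shifted symmetric sets and Lemma \ref{l.G},
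this has probability at least $\exp(-\frac T2\int\phi'^2-cT)$.

For $Z_3$, it suffices that $|Y^j_t|\le\frac12\sigma_j^{-1/4}$ for $j\ne k$
and $t\le T$, because $\sum\sqrt{\sigma_j}<2$. By Lemma \ref{l.G} this has
probability at least $\exp(-\frac{\pi^2}2T\sum\sqrt{\sigma_j})$.

Altogether $\limsup T^{-1}\log\P(M(T)\le1)\ge-c\log(1/a)$. For small $a$ this
exceeds the bound in \eqref{e.c1}, and (i) follows by \eqref{e.scale}.

(ii) Let $\tau=\pi^2/6$ and
$\omega(h,h')=\sum_{j\ge1}j^{-2}h_jh_j'-\tau h_0h_0'$. Then
\[
2Z=\sum_{j\ge1}j^{-2}(W^j)^2-\tau(W^0)^2,\qquad
\langle Z\rangle_T\ge\tau\int_0^T(W^0)^2dt .
\]
If $M(T)\le1$ and $\langle Z\rangle_T\le KT$, then
$\sum_jj^{-2}\int_0^T(W^j)^2dt\le(K+2)T$. By \eqref{e.qv} and Markov's
inequality,
\[
\P(M(T)\le1)\le2e^{-KT/2}+e^{(K+2)T/2}\prod_{j\ge1}\cosh(T/j)^{-1/2}.
\]
The product decays faster than any exponential because $\sum1/j=\infty$.
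Since $K$ is arbitrary, (ii) follows.
\end{proof}

We finish with the usual consequence of a small ball constant, which extends
the Chung-type laws of \cite{Rem,DM}.

\begin{theorem}\label{t.LIL}
In case (i) of Theorem \ref{t.main},
\[
\liminf_{t\to\infty}\frac{\log\log t}t\sup_{0\le s\le t}\|Z(s)\|=\Lambda
\qquad\text{a.s.}
\]
In case (ii) the same holds with $\Lambda'$.
\end{theorem}

\begin{proof}
The two cases are identical. Put $h(t)=t/\log\log t$. For $x<\Lambda$ and
$\theta>1$, the probabilities
$\P(M(\theta^n)\le xh(\theta^n))=n^{-\Lambda/x+o(1)}$ are summable. The
Borel--Cantelli lemma and monotonicity give the lower bound.

For the upper bound let $u_n=n^{4n}$. For $t\in[u_{n-1},u_n]$,
\[
Z(t)=Z(u_{n-1})+\omega(W_{u_{n-1}},W_t-W_{u_{n-1}})+\tilde Z_n(t-u_{n-1}),
\]
where the $\tilde Z_n$ are independent and distributed as $Z$ on
$[0,u_n-u_{n-1}]$. For $x>\Lambda$, the events
$\{\sup\|\tilde Z_n\|\le xh(u_n)\}$ have probabilities at least
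$n^{-\Lambda/x+o(1)}$, so they occur infinitely often. By Doob's inequality,
$M(u_{n-1})$ and the supremum of the norm of the middle term have means at
most $c\sqrt{u_{n-1}u_n}\le cu_n/n^2$. After division by $h(u_n)$ these means
are summable, so both quantities are almost surely $o(h(u_n))$.
\end{proof}

\end{document}
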